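\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\mgs}{mgs}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
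\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title{Brick Chain Complexity and Maximal Green Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{brick chain complexity} of a module is the minimum length of a brick chain filtration of that module. Ringel defined the brick chain complexity of a finite-dimensional algebra to be the supremum of the complexities of its indecomposable modules, and he found algebras of arbitrarily large complexity. We settle the question of whether this supremum is always finite: it is infinite for a $10$-dimensional string algebra with two simple modules, and for the group algebra of a group of order $18$ in characteristic $3$.

We also identify the general source of this phenomenon. For every finite-dimensional algebra $\Lambda$ over a field $K$, the supremum of the complexities of all $\Lambda$-modules equals the minimum length of a maximal green sequence of $\Lambda$. In particular, it is finite if and only if a maximal green sequence exists. When $\Lambda$ is connected, the same number is the brick chain complexity of $\Lambda\otimes_K K[z]/(z^4)$. As a consequence, every element of $\{1,2,\ldots,\infty\}$ is the complexity of an algebra with two simple modules.
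\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Brick chains}
Let $\Lambda$ be a nonzero finite-dimensional algebra over a field $K$, and let $\mods\Lambda$ be the category of finite-dimensional left $\Lambda$-modules. A \dfn{brick} is a module whose endomorphism ring is a division ring. For a brick $B$, let $\Filt(B)$ consist of the modules (including $0$) that have a filtration with all factors isomorphic to $B$. A \dfn{brick chain} of length $t$ is a sequence $\beta=(B_1,\ldots,B_t)$ of bricks such that $\Hom_\Lambda(B_i,B_j)=0$ whenever $i<j$. A \dfn{$\beta$-filtration} of a module $M$ is a sequence of submodules
\[0=M_0\subseteq M_1\subseteq\cdots\subseteq M_t=M\quad\text{with}\quad M_i/M_{i-1}\in\Filt(B_i)\text{ for all }i.\]
If every inclusion is strict, we call this a \dfn{brick chain filtration} and call $\beta$ a \dfn{type} of $M$.

Ringel \cite{RingelFiltrations} proved that every module has a brick chain filtration. In \cite{RingelComplexity}, he studied the \dfn{brick chain complexity} $\cx(M)$ of a module $M$, which is the minimum length of a type of $M$, together with the invariant
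\[\cx(\Lambda)=\sup\{\cx(M)\mid M\in\mods\Lambda\text{ is indecomposable}\}.\]
This invariant measures how far the indecomposable modules are from being iterated self-extensions of bricks.

Wildness does not force $\cx(\Lambda)$ to be large. A local algebra has only one brick, so its complexity is $1$. The complexity of the path algebra of an acyclic quiver is at most the number of vertices, because a suitable ordering of the simple modules filters every module. Ringel \cite{RingelComplexity} exhibited algebras whose complexities are arbitrarily large. This leaves the most basic question about the invariant.

\begin{question}\label{q:main}
Is $\cx(\Lambda)$ finite for every finite-dimensional algebra $\Lambda$? Is it finite at least when $\Lambda$ is tame?
\end{question}

We will show that both answers are negative. We know of no earlier example of an algebra of infinite complexity.

\subsection{Maximal green sequences}
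The torsion classes in $\mods\Lambda$ form a lattice $\tors\Lambda$ under inclusion. A \dfn{maximal green sequence} of length $t$ is a chain of cover relations
\[0=\T_0\lessdot\T_1\lessdot\cdots\lessdot\T_t=\mods\Lambda\]
in this lattice. These sequences originate in Keller's work on quiver mutation and quantum dilogarithm identities; see the survey \cite{KD}. Let $\mgs(\Lambda)$ be the minimum length of a maximal green sequence, with $\mgs(\Lambda)=\infty$ if there is none.

Each cover relation in $\tors\Lambda$ is labeled by a brick \cite{BCZ,DIRRT}. It is known that the labels of a maximal green sequence form a brick chain that filters every module; the correspondence between chains of torsion classes, chains of bricks, and Harder--Narasimhan filtrations is developed in work of Demonet \cite[Appendix~A]{KD}, Igusa \cite{Igusa}, and Br\"ustle, Smith, and Treffinger \cite{BST}. Our first main result is a converse in which the brick chain is allowed to vary from one module to another.

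\begin{theorem}\label{thm:main}
For every finite-dimensional algebra $\Lambda$, we have
\[\sup\{\cx(M)\mid M\in\mods\Lambda\}=\mgs(\Lambda).\]
The supremum is unchanged if $M$ ranges only over direct sums of bricks.
\end{theorem}

Thus, if each module separately has a brick chain filtration of length at most $t$, then a single brick chain of length at most $t$ filters them all. Our second main result transfers this statement to indecomposable modules.

\begin{theorem}\label{thm:tensor}
Let $\Lambda$ be connected. Let $R$ be a finite-dimensional commutative local $K$-algebra with residue field $K$ that is not isomorphic to $K[z]/(z^n)$ for any $n\leq 3$. Then
\[\cx(\Lambda\otimes_K R)=\mgs(\Lambda).\]
\end{theorem}

In particular, every connected algebra without a maximal green sequence gives rise to algebras of infinite complexity.

\subsection{Algebras with two simple modules}
To answer the second part of Question~\ref{q:main}, we give a direct construction. Let $\Gamma$ be the algebra whose modules are the pairs of vector spaces $M=M^1\oplus M^2$ equipped with linear operators $x$ and $y$ that send $M^1$ into $M^2$, send $M^2$ into $M^1$, and satisfy
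\begin{equation}\label{eq:relations}
xy=yx=x^3=y^3=0.
\end{equation}
The quiver of $\Gamma$ has two arrows from $1$ to $2$ and two arrows from $2$ to $1$. This is a string algebra of dimension $10$, so it is tame when $K$ is algebraically closed \cite{BR}.

\begin{theorem}\label{thm:tame}
For each $m\geq 1$, there is an indecomposable $\Gamma$-module of dimension $2m^2+2m+1$ whose complexity is exactly $m+2$. Hence, $\cx(\Gamma)=\infty$.
\end{theorem}

An algebra with one simple module has complexity $1$, so the number of simple modules here is as small as possible. We also show that group algebras can have infinite complexity (Corollary~\ref{cor:group}), that the complexity of an indecomposable module can grow linearly with its dimension (Corollary~\ref{cor:linear}), and that every value of the complexity already occurs for algebras with two simple modules (Corollary~\ref{cor:values}).

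\subsection{Organization}
Section~\ref{sec:background} collects the facts about torsion classes and brick chains that we need. We prove Theorem~\ref{thm:main} in Section~\ref{sec:bounded} and Theorem~\ref{thm:tensor} in Section~\ref{sec:tensor}. Section~\ref{sec:two} treats algebras with two simple modules and contains the proof of Theorem~\ref{thm:tame}. Section~\ref{sec:future} lists some remaining questions.

\section{Torsion Classes and Brick Chains}\label{sec:background}

\subsection{Torsion classes}
A \dfn{torsion class} is a full subcategory $\T\subseteq\mods\Lambda$ that contains $0$ and is closed under quotients and extensions. We write $\T^\perp$ for the class of modules that receive no nonzero morphism from a module in $\T$. Every module $M$ has a largest submodule $t_\T M$ belonging to $\T$, and $M/t_\T M\in\T^\perp$. We write $\add(M)$ for the class of direct summands of finite direct sums of copies of $M$.

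We will use the following two results.
\begin{itemize}
\item If $B$ is a brick, then $\Filt(B)$ is closed under kernels, images, and cokernels of morphisms between its objects \cite{RingelSpecies}. In particular, it is closed under direct summands.
\item If $\T\lessdot\T'$ in $\tors\Lambda$, then $\T'\cap\T^\perp=\Filt(B)$ for a brick $B$ \cite[Theorem~3.3]{DIRRT}.
\end{itemize}

A nonzero module in $\Filt(B)$ has $B$ both as a quotient and as a submodule, so it has an endomorphism with image isomorphic to $B$. Hence, $B$ is the only brick in $\Filt(B)$ up to isomorphism. Moreover, if $\Filt(B)\cap\Filt(B')\neq 0$ for bricks $B$ and $B'$, then closure under images gives $B\in\Filt(B')$, so $B\cong B'$. Thus, a brick chain filtration determines its type. We identify brick chains that are termwise isomorphic. Note that the terms of a brick chain are pairwise non-isomorphic.

\subsection{Filtrations}
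We say a brick chain $\beta$ \dfn{filters} $M$ if $M$ has a $\beta$-filtration. In that case, deleting the terms of $\beta$ that correspond to zero factors produces a type of $M$. The only type of the zero module is the empty chain.

\begin{lemma}\label{lem:summands}
Let $(M_i)_{0\leq i\leq t}$ be a $\beta$-filtration of $M$.
\begin{enumerate}[(1)]
\item We have $\Hom_\Lambda(M_i,M/M_i)=0$. In particular, every endomorphism of $M$ preserves $M_i$.
\item The chain $\beta$ filters every $N\in\add(M)$. Consequently, $\cx(N)\leq\cx(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $M_i$ is an iterated extension of bricks $B_h$ with $h\leq i$, while $M/M_i$ is an iterated extension of bricks $B_j$ with $j>i$. This proves (1). A direct sum of $\beta$-filtrations is a $\beta$-filtration, so in (2) we may assume $N=eM$ for an idempotent $e\in\End_\Lambda(M)$. By (1), the module $eM_i/eM_{i-1}$ is a direct summand of $M_i/M_{i-1}$, so it belongs to $\Filt(B_i)$.
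\end{proof}

The finiteness of the set of brick chain filtrations of a module was raised as a question by Ringel \cite{RingelFiltrations} and is the subject of a paper of Enomoto \cite{Enomoto}. We claim no novelty for the next lemma, but we include a proof to keep the argument self-contained.

\begin{lemma}\label{lem:finite}
Every $M\in\mods\Lambda$ has only finitely many types.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:summands}(1), it suffices to show that only finitely many submodules $U\subseteq M$ satisfy $\Hom_\Lambda(U,M/U)=0$. The $d$-dimensional submodules of $M$ are the $K$-points of the closed subscheme $Z$ of the Grassmannian $\mathrm{Gr}_d(M)$ defined by $\Lambda$-invariance. The tangent space of $\mathrm{Gr}_d(M)$ at $U$ is $\Hom_K(U,M/U)$, and the first-order deformation given by a linear map is $\Lambda$-invariant exactly when that map is $\Lambda$-linear. Hence, the tangent space of $Z$ at $U$ is $\Hom_\Lambda(U,M/U)$. If this space vanishes, then the local ring of $Z$ at $U$ is a field by Nakayama's lemma, so $U$ is an isolated point of $Z$. A Noetherian scheme has only finitely many isolated points.
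\end{proof}

The following proposition is a form of the known correspondence mentioned in the introduction (compare \cite[Appendix~A]{KD}).

\begin{proposition}\label{prop:complete}
For each integer $t\geq 0$, the following are equivalent.
\begin{enumerate}[(1)]
\item There is a maximal green sequence of length $t$.
\item There is a brick chain of length $t$ that filters every module.
\item There is a brick chain of length $t$ that filters every brick.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\T_0\lessdot\cdots\lessdot\T_t$ is a maximal green sequence, and write $\T_i\cap\T_{i-1}^\perp=\Filt(B_i)$. For $i<j$, we have $B_i\in\T_{j-1}$ and $B_j\in\T_{j-1}^\perp$, so $(B_1,\ldots,B_t)$ is a brick chain. For any module $M$, the factor $t_{\T_i}M/t_{\T_{i-1}}M$ is a quotient of a module in $\T_i$ and a submodule of a module in $\T_{i-1}^\perp$. It therefore lies in $\Filt(B_i)$. This shows that (1) implies (2), and (2) clearly implies (3).

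Now suppose $\beta=(B_1,\ldots,B_t)$ filters every brick. Let $\T_i$ be the smallest torsion class containing $B_1,\ldots,B_i$. For $j>i$, the modules with no nonzero morphism to $B_j$ form a torsion class containing $B_1,\ldots,B_i$, so $B_j\in\T_i^\perp$. In particular, $\T_{i-1}\subsetneq\T_i$. Every simple module is filtered by $\beta$ and is therefore a term of $\beta$, so $\T_t=\mods\Lambda$.

Let $\U$ be a torsion class with $\T_{i-1}\subsetneq\U\subseteq\T_i$. The class $\U\cap\T_{i-1}^\perp$ is nonzero because it contains $N/t_{\T_{i-1}}N$ for every $N\in\U$. It is closed under images of endomorphisms, so a nonzero member $X$ of minimum dimension is a brick. Let $(X_j)_j$ be a $\beta$-filtration of $X$. Since $X_{i-1}\in\T_{i-1}$ and $X\in\T_{i-1}^\perp$, we have $X_{i-1}=0$. Since $X\in\T_i$ and $X/X_i\in\T_i^\perp$, we have $X_i=X$. Hence, $X\cong B_i$, so $\U=\T_i$. This shows that $\T_{i-1}\lessdot\T_i$, which proves (1).
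\end{proof}

\section{Bounded Complexity}\label{sec:bounded}

We now prove our first main result. The idea is to enlarge a module repeatedly, each time adding one direct summand to rule out each of its shortest types. Lemma~\ref{lem:finite} ensures that only finitely many summands are needed, and Lemma~\ref{lem:summands} ensures that no new short types appear.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:complete} gives $\cx(M)\leq\mgs(\Lambda)$ for every $M\in\mods\Lambda$. We will show by induction that for each integer $k$ with $0\leq k\leq\mgs(\Lambda)$, there is a direct sum of bricks $N_k$ such that $\cx(N_k)\geq k$. Let $N_0=0$.

Assume that $k<\mgs(\Lambda)$ and that $N_k$ has been constructed. Let $\mathcal B$ be the (possibly empty) set of types of $N_k$ that have length $k$. This set is finite by Lemma~\ref{lem:finite}. There is no maximal green sequence of length $k$, so Proposition~\ref{prop:complete} provides, for each $\beta\in\mathcal B$, a brick $X_\beta$ that is not filtered by $\beta$. Define
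\[N_{k+1}=N_k\oplus\bigoplus_{\beta\in\mathcal B}X_\beta.\]

Suppose $N_{k+1}$ has a type $\gamma$ of length at most $k$. By Lemma~\ref{lem:summands}, the chain $\gamma$ filters $N_k$, so some subsequence $\beta$ of $\gamma$ is a type of $N_k$. The length of $\beta$ is at least $\cx(N_k)\geq k$. Therefore, $\gamma=\beta\in\mathcal B$. Applying Lemma~\ref{lem:summands} again, we find that $\beta$ filters the direct summand $X_\beta$ of $N_{k+1}$. This contradicts the choice of $X_\beta$, so $\cx(N_{k+1})\geq k+1$.
\end{proof}

\section{Indecomposable Modules over Tensor Products}\label{sec:tensor}

Throughout this section, $R$ is as in Theorem~\ref{thm:tensor}, and $\mm$ is its maximal ideal. If $\dim_K\mm/\mm^2\geq 2$, then $R$ has $K[p,q]/(p,q)^2$ as a quotient. Otherwise, $R\cong K[z]/(z^n)$ with $n\geq 4$, so $R$ has $K[z]/(z^4)$ as a quotient. We view $\Lambda$-modules as $(\Lambda\otimes_K R)$-modules annihilated by $\mm$.

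\begin{lemma}\label{lem:restriction}
The complexity of a $(\Lambda\otimes_K R)$-module $M$ equals the complexity of its restriction to $\Lambda$.
\end{lemma}

\begin{proof}
The elements of $\mm$ act on every $(\Lambda\otimes_K R)$-module by nilpotent endomorphisms, so they annihilate every brick. Thus, $\Lambda$ and $\Lambda\otimes_K R$ have the same bricks and the same brick chains, and a $\beta$-filtration over $\Lambda\otimes_K R$ restricts to a $\beta$-filtration over $\Lambda$.

Conversely, let $(M_i)_i$ be a $\beta$-filtration of $M$ over $\Lambda$. By Lemma~\ref{lem:summands}(1), each $M_i$ is stable under $R$. Let $F=M_i/M_{i-1}$. Each $\mm^jF$ is the image of a $\Lambda$-linear map from a direct sum of copies of $F$ to $F$, so it lies in $\Filt(B_i)$ as a $\Lambda$-module. The same is then true of $\mm^jF/\mm^{j+1}F$. These layers are annihilated by $\mm$, so $F$ lies in $\Filt(B_i)$ as a $(\Lambda\otimes_K R)$-module.
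\end{proof}

The \dfn{Hom graph} of a list of modules $X_1,\ldots,X_r$ has vertex set $\{1,\ldots,r\}$, with distinct vertices $i$ and $j$ adjacent whenever $\Hom_\Lambda(X_i,X_j)$ or $\Hom_\Lambda(X_j,X_i)$ is nonzero.

\begin{lemma}\label{lem:gluing}
Let $X_1,\ldots,X_r$ be pairwise non-isomorphic indecomposable $\Lambda$-modules whose Hom graph is connected, and let $N=X_1\oplus\cdots\oplus X_r$. Then $N\oplus N$ is the restriction of an indecomposable $(\Lambda\otimes_K R)$-module.
\end{lemma}

\begin{proof}
Let $E=\End_\Lambda(N)$, let $J$ be the radical of $E$, and let $e_i$ be the projection onto $X_i$. For $S\subseteq\{1,\ldots,r\}$, let $e_S=\sum_{i\in S}e_i$. The ring $E/J$ is a product of $r$ division rings, so its idempotents are the images of the elements $e_S$, and they are central. For $i\neq j$, we have $\Hom_\Lambda(X_i,X_j)=e_jJe_i$.

Form a quiver with an arrow $i\to j$ whenever $i\neq j$ and $e_jJe_i\not\subseteq J^2$. We claim that this quiver is connected. Suppose no arrow joins a set $S$ to its complement, and let $e=e_S$ and $f=1-e$. Then
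\[eJf=eJ^2f=(eJe)(eJf)+(eJf)(fJf).\]
Because $J$ is nilpotent, iterating this identity gives $eJf=0$. Likewise, $fJe=0$. Since the Hom graph is connected, $S$ or its complement is empty. This proves the claim.

Choose a spanning tree of the quiver. For each arrow $a\colon i\to j$ of the tree, choose $h_a\in e_jJe_i\setminus J^2$, and let $h=\sum_ah_a$. If $a\colon i\to j$ has exactly one endpoint in $S$, then $e_j(e_Sh-he_S)e_i=\pm h_a$. Therefore,
\begin{equation}\label{eq:commutator}
e_Sh-he_S\in J^2\quad\Longrightarrow\quad e_S\in\{0,1\}.
\end{equation}
We identify $\End_\Lambda(N\oplus N)$ with $\Mat_2(E)$ and let $T_0=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. It suffices to treat the two quotients of $R$ described above. In each case, we define an action on $N\oplus N$ and show that every idempotent $\varepsilon\in\Mat_2(E)$ commuting with it is $0$ or $1$.

\medskip

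\noindent {\bf Case 1.} Suppose $R=K[p,q]/(p,q)^2$. Let $p$ act as $T_0$, and let $q$ act as $\left(\begin{smallmatrix}0&0\\h&0\end{smallmatrix}\right)$. Commuting with these matrices forces $\varepsilon=\left(\begin{smallmatrix}\alpha&0\\ \eta&\alpha\end{smallmatrix}\right)$, where $\alpha$ is an idempotent that commutes with $h$. We have $\alpha\equiv e_S\pmod J$ for some $S$. Since $h\in J$, it follows that $e_Sh-he_S\in J^2$. By \eqref{eq:commutator}, either $\varepsilon$ or $1-\varepsilon$ is a nilpotent idempotent, so $\varepsilon\in\{0,1\}$.

\medskip

\noindent {\bf Case 2.} Suppose $R=K[z]/(z^4)$. Properly color the vertices of the spanning tree black and white. Write $h=h'+h''$, where $h'$ is the sum of the $h_a$ for which $a$ starts at a black vertex. Then $(h')^2=(h'')^2=0$, so the matrix
\[T=\begin{pmatrix}h'&0\\1&h''\end{pmatrix}\]
satisfies $T^4=0$. Let $z$ act as $T$. Modulo $J$, the idempotent $\varepsilon$ commutes with $T_0$, so its image has the form $\left(\begin{smallmatrix}\alpha&0\\ \eta&\alpha\end{smallmatrix}\right)$. Here $\alpha$ is a central idempotent of $E/J$ and $\eta=2\alpha\eta$, which implies that $\eta=0$. Thus, $\varepsilon=e_SI+\rho$ for some $S$ and some $\rho\in\Mat_2(J)$. Reducing the equation $\varepsilon T=T\varepsilon$ modulo $J^2$ yields
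\[\begin{pmatrix}e_Sh'-h'e_S&0\\0&e_Sh''-h''e_S\end{pmatrix}+\rho T_0-T_0\rho\equiv 0.\]
The diagonal entries of $\rho T_0-T_0\rho$ are $\rho_{12}$ and $-\rho_{12}$. Adding the two diagonal entries of the congruence gives $e_Sh-he_S\in J^2$. As in Case~1, we conclude from \eqref{eq:commutator} that $\varepsilon\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Theorem~\ref{thm:main} and Lemma~\ref{lem:restriction} give $\cx(\Lambda\otimes_K R)\leq\mgs(\Lambda)$. For the reverse inequality, let $M\in\mods\Lambda$, and let $X_1,\ldots,X_r$ represent the isomorphism classes of indecomposable direct summands of $M\oplus\Lambda$. The Hom graph of the indecomposable projective modules is connected because $\Lambda$ is connected, and every nonzero module receives a nonzero morphism from one of them. Hence, Lemma~\ref{lem:gluing} applies. It gives an indecomposable $(\Lambda\otimes_K R)$-module whose restriction is $N\oplus N$, where $M\in\add(N)$. By Lemmas~\ref{lem:summands} and~\ref{lem:restriction}, this module has complexity at least $\cx(M)$. Taking the supremum over $M$ and applying Theorem~\ref{thm:main} completes the proof.
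\end{proof}

\section{Algebras with Two Simple Modules}\label{sec:two}

Every algebra in this section has exactly two simple modules, which we denote by $S_1$ and $S_2$.

\begin{lemma}\label{lem:padding}
By adding only simple modules at its ends, one can extend any nonempty brick chain to a brick chain of the form $(S_1,\ldots,S_2)$ or $(S_2,\ldots,S_1)$.
\end{lemma}

\begin{proof}
Let $(B_1,\ldots,B_t)$ be a brick chain. Suppose $B_1$ is not simple, and let $S$ be a simple quotient of $B_1$. A nonzero morphism $S\to B_j$ would give a nonzero noninvertible morphism $B_1\to B_j$, which is impossible for every $j\geq 1$. Thus, we may place $S$ at the beginning of the chain. Dually, if $B_t$ is not simple, we may place a simple submodule of $B_t$ at the end. If the chain consists of a single simple module, we append the other one. The first and last terms of the resulting chain are simple and non-isomorphic.
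\end{proof}

\subsection{Kronecker modules}
We write dimension vectors for the Kronecker quiver with the source coordinate first. Let $I_k$ be the indecomposable preinjective module with dimension vector $(k+1,k)$, and let $P_k$ be the indecomposable preprojective module with dimension vector $(k,k+1)$. We recall the following facts (see \cite[Section~VIII.7]{ARS}). These modules are bricks. All other indecomposable modules have the same dimension at both vertices. Finally, for $j<k$, we have $\Hom(I_j,I_k)=0=\Hom(P_k,P_j)$.

Call a Kronecker module \dfn{special} if it is isomorphic to $I_k$ or $P_k$ for some $k\geq 1$, or if it is indecomposable with dimension vector $(1,1)$. Every special module is a non-simple brick.

\begin{lemma}\label{lem:kronecker}
Let $U$ be a submodule of a special module $X$. If $U$ is nonzero at the source and $X/U$ is nonzero at the sink, then $\Hom(U,X/U)\neq 0$.
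\end{lemma}

\begin{proof}
There is no such $U$ if $X$ has dimension vector $(1,1)$. In the other cases, let $(u,u')$ and $(w,w')$ be the dimension vectors of $U$ and $X/U$, so that $u,w'>0$. The Euler form gives
\[\dim_K\Hom(U,X/U)\geq uw+u'w'-2uw'=u(w-w')+w'(u'-u).\]
If $X\cong I_k$, then the proper submodule $U$ has no preinjective direct summand. Hence, $u'-u\geq 0$ and $w-w'=1+u'-u\geq 1$. If $X\cong P_k$, then the proper quotient $X/U$ has no preprojective direct summand. Hence, $w-w'\geq 0$ and $u'-u=1+w-w'\geq 1$. In both cases, the lower bound is positive.
\end{proof}

\subsection{A tame algebra of infinite complexity}
Recall the algebra $\Gamma$ defined by \eqref{eq:relations}. For a $\Gamma$-module $M=M^1\oplus M^2$ and $s\in\{1,2\}$, let
\[L_s(M)=M^s\cap\ker x\cap\ker y\qquad\text{and}\qquad H_s(M)=\Gamma M^s/L_s(M).\]
Thus, $L_s(M)$ is the sum of the submodules of $M$ isomorphic to $S_s$. By \eqref{eq:relations}, the spaces $x^2M^s$ and $y^2M^s$ lie in $L_s(M)$. It follows that the two arrows ending at $s$ act as zero on $H_s(M)$, so we can view $H_s(M)$ as a Kronecker module with source $s$.

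\begin{proposition}\label{prop:forced}
Let $\beta$ be a type of a nonzero $\Gamma$-module $M$. Then there is an ordering $(s,s')$ of $\{1,2\}$ for which the following hold.
\begin{enumerate}[(1)]
\item Every special direct summand of $H_s(M)$ is a term of $\beta$.
\item If $L_s(M)\neq 0$, then $S_s$ is a term of $\beta$. If $\Gamma M^s\neq M$, then $S_{s'}$ is a term of $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:padding} to extend $\beta$ to a brick chain $(B_1,\ldots,B_t)$ with $B_1=S_s$ and $B_t=S_{s'}$. Let $(M_i)_i$ be the corresponding filtration, in which the added terms have zero factors.

The module $M_1$ is concentrated at the vertex $s$, and $\Hom_\Gamma(S_s,M/M_1)=0$. Hence, $M_1=L_s(M)$. The module $M/M_{t-1}$ is concentrated at $s'$, so $\Gamma M^s\subseteq M_{t-1}$. The quotient $M_{t-1}/\Gamma M^s$ is also concentrated at $s'$, and it must vanish because $\Hom_\Gamma(M_{t-1},S_{s'})=0$. Hence, $M_{t-1}=\Gamma M^s$. This proves (2), and it shows that $(B_2,\ldots,B_{t-1})$ filters $H_s(M)$.

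Let $X$ be a special direct summand of $H_s(M)$. By Lemma~\ref{lem:summands}, the chain $(B_2,\ldots,B_{t-1})$ filters $X$. Suppose a term $U$ of this filtration satisfies $0\neq U\neq X$. Since $\Hom_\Gamma(U,S_{s'})=0$, the module $U$ is nonzero at $s$. Since $\Hom_\Gamma(S_s,X/U)=0$, the module $X/U$ is nonzero at $s'$. Lemma~\ref{lem:kronecker} now contradicts Lemma~\ref{lem:summands}(1). Therefore, $X\in\Filt(B_i)$ for some $i$. As $X$ is a non-simple brick, we have $X\cong B_i$, and $B_i$ is a term of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $n=2m(m+1)$, and consider the word
\[\mathsf w_1\cdots\mathsf w_n=(\mathsf{xy})^1(\mathsf{yx})^1(\mathsf{xy})^2(\mathsf{yx})^2\cdots(\mathsf{xy})^m(\mathsf{yx})^m.\]
We call the $2m$ displayed factors \dfn{blocks}. Let $M$ have basis $v_0,\ldots,v_n$, where $v_j\in M^1$ if $j$ is even and $v_j\in M^2$ if $j$ is odd. Define
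\[xv_{j-1}=v_j\quad\text{if }\mathsf w_j=\mathsf x,\qquad\qquad yv_j=v_{j-1}\quad\text{if }\mathsf w_j=\mathsf y,\]
and let all other values of $x$ and $y$ on basis vectors be $0$. Then $xy=yx=0$. No three consecutive letters of the word are equal, so $x^3=y^3=0$. Thus, $M$ is a string module over $\Gamma$ of dimension $2m^2+2m+1$. String modules are indecomposable \cite{BR}.

A block with exponent $k$ occupies positions $j+1,\ldots,j+2k$ for some even $j$; we say it \dfn{involves} $v_j,\ldots,v_{j+2k}$. The letters of a block $(\mathsf{xy})^k$ send vectors of $M^1$ to vectors of $M^2$, while the letters of a block $(\mathsf{yx})^k$ send vectors of $M^2$ to vectors of $M^1$. Consequently, the vectors involved in the blocks $(\mathsf{xy})^k$ give a basis of $H_1(M)$, and the vectors involved in the blocks $(\mathsf{yx})^k$ give a basis of $H_2(M)$. Two blocks of the same kind involve disjoint sets of vectors, and each block is a zigzag for the Kronecker quiver. Therefore,
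\[H_1(M)\cong I_1\oplus\cdots\oplus I_m\qquad\text{and}\qquad H_2(M)\cong P_1\oplus\cdots\oplus P_m.\]
We also have
\[v_n\in L_1(M),\qquad v_{n-1}\notin\Gamma M^1,\qquad v_1\in L_2(M),\qquad v_0\notin\Gamma M^2.\]
By Proposition~\ref{prop:forced}, every type of $M$ contains both simple modules and at least $m$ other bricks. Hence, $\cx(M)\geq m+2$.

For the reverse inequality, view each $I_k$ as a $\Gamma$-module with source $1$. Then $(S_1,I_1,\ldots,I_m,S_2)$ is a brick chain. Refining $0\subseteq L_1(M)\subseteq\Gamma M^1\subseteq M$ according to the decomposition of $H_1(M)$ shows that this chain filters $M$.
\end{proof}

\begin{remark}
Let $\overline\Gamma$ be the quotient of $\Gamma$ by the square of its radical. Every indecomposable $\overline\Gamma$-module is a Kronecker module with source $1$ or source $2$, and every indecomposable Kronecker module is an iterated self-extension of a brick. Thus, $\cx(\overline\Gamma)=1$. On the other hand, take the direct sum of $I_1,\ldots,I_m$ with source $1$ and $I_1,\ldots,I_m$ with source $2$. This $\overline\Gamma$-module has complexity at least $m$ by Proposition~\ref{prop:forced}, so $\mgs(\overline\Gamma)=\infty$. Hence, one cannot restrict to indecomposable modules in Theorem~\ref{thm:main}.
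\end{remark}

\begin{corollary}\label{cor:group}
Let $K$ have odd characteristic $p$, and let $G=(C_p\times C_p)\rtimes C_2$, where $C_2$ acts by inversion. Then $\cx(KG)=\infty$.
\end{corollary}

\begin{proof}
Let $g$ and $h$ generate $C_p\times C_p$, and let $\sigma$ generate $C_2$. The elements $x=g-g^{-1}$ and $y=h-h^{-1}$ identify $K[C_p\times C_p]$ with $K[x,y]/(x^p,y^p)$, and they anticommute with $\sigma$. Letting $\sigma$ act as $1$ on $M^1$ and as $-1$ on $M^2$ therefore realizes $\Gamma$ as a quotient of $KG$. The terms of a type of a module are subquotients of that module, so a $\Gamma$-module has the same complexity over $KG$ as over $\Gamma$. Now apply Theorem~\ref{thm:tame}.
\end{proof}

The complexity of a module never exceeds its dimension. The next result shows that this bound has the correct order of magnitude, even for indecomposable modules over a fixed algebra.

\begin{corollary}\label{cor:linear}
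Let $K$ be infinite, and let $R$ be as in Theorem~\ref{thm:tensor}. For each $m\geq 1$, there is an indecomposable $(\Gamma\otimes_K R)$-module of dimension $8m$ and complexity at least $m$.
\end{corollary}

\begin{proof}
Choose $m$ pairwise non-isomorphic indecomposable Kronecker modules with dimension vector $(1,1)$. Let $X_1,\ldots,X_m$ be the corresponding $\Gamma$-modules with source $1$, and let $X'_1,\ldots,X'_m$ be those with source $2$. Let $N$ be the direct sum of all $2m$ modules. Then $H_1(N)\cong\bigoplus_iX_i$ and $H_2(N)\cong\bigoplus_iX'_i$, so $\cx(N)\geq m$ by Proposition~\ref{prop:forced}. For all $i$ and $j$, there is a nonzero morphism $X_i\twoheadrightarrow S_1\hookrightarrow X'_j$, so the Hom graph is connected. The result follows from Lemmas~\ref{lem:restriction} and~\ref{lem:gluing}.
\end{proof}

\subsection{Realization of the finite values}
By Theorem~\ref{thm:tensor}, realizing a prescribed finite complexity reduces to realizing a prescribed value of $\mgs$. One could obtain suitable algebras from the classification of complete $g$-fans of rank $2$ due to Aoki, Higashitani, Iyama, Kase, and Mizuno \cite{AHIKM}. We instead verify an explicit family directly.

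Fix $m\geq 1$. Let $U$ and $U'$ be vector spaces with bases $u_0,\ldots,u_m$ and $u'_0,\ldots,u'_m$. Let $e_2\in\End_K(U\oplus U')$ be the coordinate projection onto the span of $u_0,u'_1,\ldots,u'_m$, and let $e_1=1-e_2$. Let $\nn$ be the span of the matrix units $u_j\mapsto u_i$ with $i<j$, and let $\nn'$ be the span of the matrix units $u'_j\mapsto u'_i$ with $i<j$. Then
\[\Lambda_m=Ke_1\oplus Ke_2\oplus\nn\oplus\nn'\]
is a connected algebra with two simple modules. Let $U_j$ be the span of $u_0,\ldots,u_j$. This is a uniserial module with socle $S_2$ whose other composition factors are all $S_1$. Define $U'_j$ in the same way; it has the same description with $S_1$ and $S_2$ interchanged.

\begin{proposition}\label{prop:finite_values}
We have $\mgs(\Lambda_m)=m+2$.
\end{proposition}

\begin{proof}
We first show that every non-simple brick $X$ is isomorphic to $U_j$ or $U'_j$ for some $j\geq 1$. No simple module occurs in both the top and the socle of $X$. By symmetry, we may assume that the top lies in $\add(S_1)$ and the socle lies in $\add(S_2)$. Then $X$ is generated by $e_1X$. Since $\nn'\Lambda_me_1=0$, it follows that $X$ is a module over $\Lambda_m/\nn'$. Over this quotient, the injective envelope of $S_2$ has dimension $\dim_Ke_2(\Lambda_m/\nn')=m+1$, so it is $U$. Hence, $X\subseteq U\otimes_KV$ for some vector space $V$.

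Let $V_i\subseteq V$ be the space of coefficients of $u_i$ in elements of $X$, and let $j$ be maximal with $V_j\neq 0$. Since $X$ is not semisimple, $j\geq 1$. Applying the matrix units in $\nn$ shows that $V_0\supseteq\cdots\supseteq V_j$ and that $U_{j-1}\otimes V_j\subseteq X$. Suppose $V_i\neq V_{i+1}$ for some $i<j$. A linear functional on $V$ that vanishes on $V_{i+1}$ but not on $V_i$ induces a nonzero morphism $X\to U_i$. Composing with an embedding $U_i\hookrightarrow U_{j-1}\otimes V_j$ gives a nonzero endomorphism of $X$ that is not surjective, which is impossible. Thus, $V_0=\cdots=V_j$, so $X=U_j\otimes V_j$. Since $X$ is indecomposable, $X\cong U_j$.

Every nonzero proper quotient of $U_j$ has socle $S_1$, so $(S_1,U_m,\ldots,U_1,S_2)$ is a brick chain. It filters each of its own terms. It also filters $U'_j$, which is an extension of a module in $\Filt(S_2)$ by the submodule $S_1$. Proposition~\ref{prop:complete} now gives $\mgs(\Lambda_m)\leq m+2$.

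Conversely, let $\beta$ be a brick chain that filters every module. Both simple modules are terms of $\beta$, so by Lemma~\ref{lem:padding} and symmetry, we may assume that $\beta$ begins with $S_1$. If $W$ is a nonzero term of a $\beta$-filtration of $U_j$, then $\Hom_{\Lambda_m}(S_1,U_j/W)=0$, which forces $W=U_j$. Hence, each of the bricks $U_1,\ldots,U_m$ is a term of $\beta$. By Proposition~\ref{prop:complete}, we have $\mgs(\Lambda_m)\geq m+2$.
\end{proof}

\begin{corollary}\label{cor:values}
For every field $K$ and every $t\in\{1,2,\ldots,\infty\}$, there is a connected finite-dimensional $K$-algebra with two simple modules whose brick chain complexity is $t$.
\end{corollary}

\begin{proof}
Let $\Lambda$ be the path algebra of the quiver $1\to 2$, and let $R=K[z]/(z^4)$. We have $\cx(\Lambda)=1$ and $\mgs(\Lambda)=2$. Theorem~\ref{thm:tensor} and Proposition~\ref{prop:finite_values} give $\cx(\Lambda\otimes_K R)=2$ and $\cx(\Lambda_m\otimes_K R)=m+2$ for all $m\geq 1$. Finally, $\cx(\Gamma)=\infty$ by Theorem~\ref{thm:tame}.
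\end{proof}

\section{Future Directions}\label{sec:future}

\subsection{Tame algebras}
The algebra $\Gamma$ is not domestic. Indeed, the proof of Theorem~\ref{thm:tame} depends on the freedom to pass back and forth between two bands.

\begin{question}
Does every domestic algebra have finite brick chain complexity?
\end{question}

\subsection{Small local factors}
The conclusion of Theorem~\ref{thm:tensor} fails for $R=K$, so two choices of $R$ remain undecided.

\begin{question}
Does the conclusion of Theorem~\ref{thm:tensor} hold when $R$ is $K[z]/(z^2)$ or $K[z]/(z^3)$?
\end{question}

\subsection{Growth}
Let $c_\Lambda(d)$ be the maximum complexity of a $\Lambda$-module of dimension at most $d$. By Theorem~\ref{thm:main}, this function is unbounded exactly when $\Lambda$ has no maximal green sequence. Corollary~\ref{cor:linear} shows that it can grow linearly.

\begin{question}
Suppose $K$ is algebraically closed and $\Lambda$ has no maximal green sequence. How slowly can $c_\Lambda(d)$ grow?
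\end{question}

\end{document}
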